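\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\begin{document}

\title[Continuity of the time constant on one-ended groups]{Continuity of the time constant in first-passage percolation on one-ended groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider i.i.d. first-passage percolation on a Cayley graph of a one-ended finitely presented group. Without any moment assumption, we prove that the time constants exist and depend continuously on the law of the passage times for the weak topology, with an explicit modulus. The only conditions are explicit bounds on the atoms of the law at $0$ and at $+\infty$. This extends the theorem of Cox and Kesten from $\ZZ^d$ to groups of arbitrary growth. Continuity fails on every group with more than one end. As a corollary, the time constants of the chemical distance in Bernoulli percolation are locally Lipschitz in $p$ above an explicit threshold, which is the uniqueness threshold $p_u$ for regular tilings of the hyperbolic plane. The proof uses no coarse graining. It rests on a negative correlation between the geodesic and the obstacles that it has to bypass.
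\end{abstract}

\maketitle

\section{Introduction}

We consider first-passage percolation on an infinite vertex-transitive graph $\Gamma=(V,E)$, with graph distance $d$. The edges carry independent passage times $t_G(e)$ with common law $G$ on $[0,+\infty]$. The time $T_G(x,y)$ is the infimum, over the paths from $x$ to $y$, of the sum of the passage times along the path. We study how the linear growth rate of $T_G$ depends on $G$. In this section we recall what is known, state our results and describe the method.

\subsection{Continuity on graphs of polynomial growth}

On $\ZZ^d$ with $d\ge2$, the time constant is a continuous function of $G$ for weak convergence. This was proved by Cox \cite{Cox} under a uniform integrability condition, and by Cox and Kesten \cite{CK} and Kesten \cite{Kesten} for all laws on $[0,+\infty)$. Garet, Marchand, Procaccia and Th\'eret \cite{GMPT} extended the theorem to infinite passage times, provided that the finite ones are supercritical. The absence of moment conditions is the delicate point. It reflects the fact that a path can go around slow edges, and the theorem is false on $\ZZ$.

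For the law $G_p=p\delta_1+(1-p)\delta_{+\infty}$, the time $T_{G_p}$ is the chemical distance of Bernoulli percolation. Cerf and Dembin \cite{CD} showed that its time constant is locally Lipschitz in $p>p_c$. Can, Nakajima and Nguyen \cite{CNN} treated general finite weights on the open edges, and Dubin and Gorski \cite{DG} treated continuum percolation. Gorski and Procaccia \cite{GP} proved Lipschitz continuity in $p$ on all transitive graphs of polynomial growth.

These proofs use polynomial growth, through coarse graining or bounds on greedy lattice animals. To our knowledge, the question whether the Cox--Kesten theorem survives on graphs of faster growth has remained open. For finitely presented groups, \cite{GP} gives a linear upper bound on the chemical distance when $p$ is close to $1$, but no continuity statement. For hyperbolic groups, Basu and Mj \cite{BM} construct velocities under a strong assumption on the tail of $G$, and they raise the problem of relaxing it.

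\subsection{Continuity on one-ended groups}

\begin{defi}
A connected, locally finite, vertex-transitive graph $\Gamma$ is \emph{admissible} if it has one end and if its cycle space over $\ZZ/2\ZZ$ is generated by a family $\cR$ of cycles of bounded length. We choose $\cR$ invariant under a vertex-transitive group of automorphisms.
\end{defi}

Every Cayley graph of a one-ended finitely presented group is admissible, with $\cR$ the family of all cycles of length at most some $r$. Examples include one-ended hyperbolic groups, products of two nontrivial free groups, $SL_3(\ZZ)$, and the polycyclic groups that are not virtually cyclic.

Two thresholds enter the results. Let $L$ be the graph with vertex set $E$ in which two edges are adjacent when they lie on a common cycle of $\cR$. We denote by $q_c>0$ the critical parameter of site percolation on $L$. Next, let $\tau_p(u,v)$ be the probability that $u$ and $v$ are connected in bond percolation of parameter $p$ on $\Gamma$. Following Hutchcroft \cite{Hut}, we denote by $p_{2\to2}$ the supremum of the $p$ for which the matrix $\tau_p$ is a bounded operator on $\ell^2(V)$. One always has $p_{2\to2}\ge p_c$, and the inequality is strict for nonamenable hyperbolic graphs \cite{Hut}. We work with the set of laws
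$$\cM=\{G:\ G(\{0\})<p_{2\to2},\ \ G(\{+\infty\})<q_c\}.$$
It contains every law on $[0,+\infty)$ with $G(\{0\})<p_c$, however heavy its tail.

For $0<a<M<+\infty$, $0<p<p_{2\to2}$ and $0<q<q_c$, we call
\begin{equation}\label{eq:class}
\cM_0=\{G:\ G([0,a])\le p,\ \ G((M,+\infty])\le q\}
\end{equation}
a \emph{uniform class}. By the portmanteau theorem, every law in $\cM$ has a weak neighbourhood contained in a uniform class. We write $\overline G(s)=G((s,+\infty])$ and
$$\rho(G,H)=\int_0^{\infty}\ee^{-s}\,|\overline G(s)-\overline H(s)|\,ds\ \le\ 1 .$$
This distance metrizes weak convergence on $[0,+\infty]$. We denote by $G^K$ the law of $\min(t_G(e),K)$. Finally we fix a vertex $o$, and for an automorphism $g$ of $\Gamma$ we set $\|g\|=\lim_k d(o,g^ko)/k$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\Gamma$ be admissible and let $g$ be an automorphism of $\Gamma$. For every $G\in\cM$ there is $\mu_G(g)\in[0,+\infty)$ such that, for all $\eps>0$,
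$$\lim_{k\to\infty}\PP\left(\Big|\frac{T_G(o,g^ko)}{k}-\mu_G(g)\Big|>\eps\ \Big|\ T_G(o,g^ko)<+\infty\right)=0 .$$
The map $G\mapsto\mu_G(g)$ is continuous on $\cM$ for weak convergence. More precisely, for each uniform class $\cM_0$ there are $c,C>0$, independent of $g$, such that for all $G,H\in\cM_0$ and $K\ge M$,
$$|\mu_G(g)-\mu_H(g)|\le\frac{C\|g\|}{\log(2/\rho(G,H))},\qquad 0\le\mu_G(g)-\mu_{G^K}(g)\le C\|g\|\,\ee^{-cK}.$$
\end{theorem}

The hypothesis on the number of ends cannot be removed.

\begin{theorem}\label{thm:ends}
Let $\Gamma$ be a Cayley graph of a finitely generated group with more than one end. There is an element $g$ of the group with the following property. Every law $G$ with bounded support is the weak limit of laws $G_j$ with bounded supports, satisfying $G_j(\{0\})\le G(\{0\})$ and $\mu_{G_j}(g)\to+\infty$.
\end{theorem}

Here $\mu_G(g)=\lim_k\EE\,T_G(o,g^ko)/k$, which exists by subadditivity. Thus, for an infinite finitely presented group, the time constants are weakly continuous on the set of laws on $(0,+\infty)$ if and only if the group has one end.

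Theorem \ref{thm:main} follows from estimates that hold for all pairs of vertices, whether or not they lie on the orbit of an automorphism. For $n=d(x,y)$, let
$$m_G(x,y)=\EE\,T_{G^{\sqrt n}}(x,y).$$

\begin{theorem}\label{thm:unif}
Let $\Gamma$ be admissible and let $\cM_0$ be a uniform class. There are $c,C>0$ such that the following holds for all $G,H\in\cM_0$ and all $x,y$ with $n=d(x,y)>M^2$.
\begin{itemize}
\item[(i)] We have $\PP(T_G(x,y)<+\infty)\ge c$, and for every $u>0$,
$$\limsup_{d(x,y)\to\infty}\PP\left(|T_G(x,y)-m_G(x,y)|>u\sqrt n\ \big|\ T_G(x,y)<+\infty\right)\le \frac C{u^2}.$$
\item[(ii)] If $\overline G=\overline H$ on $[0,M)$, then
$$|m_G(x,y)-m_H(x,y)|\le Cn\int_M^\infty \ee^{-cs}|\overline G(s)-\overline H(s)|\,ds+C\sqrt n .$$
\item[(iii)] In all cases,
$$|m_G(x,y)-m_H(x,y)|\le \frac{Cn}{\log(2/\rho(G,H))}+C\sqrt n .$$
\end{itemize}
\end{theorem}

By (iii), along any sequence of pairs whose distances tend to infinity, the upper and lower limits of $m_G/d$ are continuous functions of $G\in\cM$. So a law of large numbers known for a weakly dense family of bounded laws extends to all of $\cM$, in the sense of (i). This applies to the velocities of \cite{BM} when the hyperbolic group has one end. From (ii) we obtain the regularity of the chemical distance.

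\begin{coro}\label{cor:chem}
Let $\Gamma$ be admissible. For every automorphism $g$, the map $p\mapsto\mu_{G_p}(g)$ is locally Lipschitz on $(1-q_c,1]$. If $\Gamma$ is the graph of a regular tiling of the hyperbolic plane and $\cR$ is the family of its faces, then $1-q_c=p_u$.
\end{coro}

For these tilings, our condition at $+\infty$ thus covers all of $p>p_u$. For a general admissible graph we do not reach $p_u$. In particular, on $\ZZ^d$ with $d\ge3$, the theorem of \cite{GMPT} allows a larger atom at $+\infty$. We also make no claim when $G(\{0\})\ge p_{2\to2}$.

\subsection{Idea of the proofs}

As in \cite{CK,GMPT}, the main step is to show that a truncation at a high level has little effect, by making a geodesic go around its slow edges. Call an edge bad if its passage time exceeds $M$. The bad edges form subcritical clusters in $L$, and a cluster can be bypassed at a cost proportional to its size. It is then enough to know that the clusters of size at least $k$ met by a geodesic have a total size which is a small fraction of $d(x,y)$ when $k$ is large.

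On $\ZZ^d$ this holds simultaneously for all paths of linear length, because there are few such paths at a coarse scale. On a graph of exponential growth, coarse graining does not reduce their number enough. A union bound only gives a total size of order $d(x,y)$, with no decay in $k$.

We use instead a property of the geodesic itself. For a fixed finite set $A$ of edges, the event that the geodesic meets $A$ is decreasing in the passage times of $A$. By Harris' inequality, it is negatively correlated with the presence of an obstacle in $A$. We then describe a large cluster by a tree of small pieces, in the spirit of Aizenman and Newman \cite{AN}, and apply this inequality to each possible tree. No sum over paths is needed, and the estimate holds in the whole subcritical phase of $L$. Local modifications have been used before to control the environment along a geodesic of $\ZZ^d$, see \cite{vdBK,DHJLS}.

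Section \ref{sec:def} contains the notation and preliminary estimates. In Section \ref{sec:bypass} we build the bypasses and prove the estimate on the clusters met by a geodesic. Section \ref{sec:trunc} deals with large passage times, and Section \ref{sec:cont} completes the proof of continuity. Groups with several ends are treated in Section \ref{sec:ends}.

\section{Definitions and preliminary results}\label{sec:def}

\subsection{Graph and passage times}

Until the end of Section \ref{sec:cont}, we fix an admissible graph $\Gamma$ of degree $\Delta$, the family $\cR$, and a uniform class $\cM_0$ as in \eqref{eq:class}. The constants $c,C>0$ depend only on these data and may change from line to line. Let $r$ bound the lengths of the cycles of $\cR$, and let $D$ bound the degrees of $L$. For $S\subset E$, we write $\partial S$ for the set of edges outside $S$ that are adjacent in $L$ to an edge of $S$. Thus $|\partial S|\le D|S|$.

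Paths are finite and self-avoiding, and we identify them with their sets of edges. For a set $\pi$ of edges, $T(\pi)$ is the sum of its passage times. We use the Harris and BK inequalities freely, see \cite{Grimmett}.

We need some estimates for passage times that are not identically distributed. Unless another law is specified, we work under the following assumption.
\begin{itemize}
\item[(H)] Two vertices $x,y$ at distance $n$ are given, as well as a number $K$ with $M<K\le n$. The variables $(t(e))_{e\in E}$ are independent with values in $[0,K]$, and the law of each of them belongs to $\cM_0$.
\end{itemize}
We then write $T=T(x,y)$. Note that $\cM_0$ is convex, and that $G^K\in\cM_0$ whenever $G\in\cM_0$ and $K\ge M$.

\subsection{Clusters of bad edges}

An edge is \emph{bad} if $t(e)>M$, and \emph{good} otherwise. A \emph{bad cluster} is a connected component, in $L$, of the set $B$ of bad edges. For any edge $e$, let $\cK(e)$ be the connected component of $e$ in $B\cup\{e\}$. This set does not depend on $t(e)$, it is the bad cluster of $e$ when $e$ is bad, and all the edges of $\partial\cK(e)$ are good.

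Let $\PP_q$ be the measure under which edges are bad independently with probability $q$. It stochastically dominates the law of $B$. The graph $L$ is quasi-transitive and locally finite. It is also connected. Indeed, a one-ended transitive graph has no cut vertex, so any two edges lie on a common cycle, and a cycle cannot be split between several components of $L$ since it has no proper nonempty even subgraph. On quasi-transitive graphs, subcritical site percolation has exponentially decaying cluster sizes, by Antunovi\'c and Veseli\'c \cite{AV}. Hence there is $\alpha>0$ such that, for all $e\in E$ and $k\ge1$,
\begin{equation}\label{eq:sharp}
\PP_q(e\text{ is bad},\ |\cK(e)|\ge k)\le\ee^{-\alpha k},\qquad\text{so that}\qquad \PP(|\cK(e)|\ge k)\le q^{-1}\ee^{-\alpha k}.
\end{equation}
In particular, all the sets $\cK(e)$ are almost surely finite.

Let $\Xi$ be the set of edges $e$ such that $x$ or $y$ lies in a finite component of the graph $\Gamma\setminus\cK(e)$. Since $\Gamma$ has one end,
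\begin{equation}\label{eq:notXi}
e\notin\Xi\quad\Longrightarrow\quad x\text{ and }y\text{ are connected in }\Gamma\setminus\cK(e).
\end{equation}

\begin{lemma}\label{lem:Xi}
If $e\in\Xi$, every endpoint of an edge of $\cK(e)\cup\partial\cK(e)$ is within distance $3r|\cK(e)|$ of $\{x,y\}$. Moreover,
$$\EE\,\#\{e\in\Xi:\ |\cK(e)|\ge k\}\le C\ee^{-ck}\quad(k\ge1),\qquad\qquad\PP(\Xi\cap B=\varnothing)\ge c .$$
\end{lemma}

\begin{proof}
By transitivity and compactness, $x$ lies on a bi-infinite geodesic line for $d$. Fix one, and let $f_1,f_2,\dots$ be the successive edges of one of its two rays issued from $x$. Suppose that $x$ lies in a finite component of $\Gamma\setminus\cK(e)$. Then $\cK(e)$ contains some $f_i$, and also an edge of the other ray. The endpoints of the edges of $\cK(e)$ are at mutual distance at most $r|\cK(e)|$, so $i\le r|\cK(e)|$. The same holds with $y$ in place of $x$, which gives the first assertion.

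Set $\ell_i=\max(k,i/r)$. As $\cK(e)$ does not depend on the state of $e$,
$$\sum_{e}\PP\big(f_i\in\cK(e),\ |\cK(e)|\ge\ell_i\big)\le q^{-1}\,\EE_q\big[|\cK(f_i)|\,;\ f_i\text{ is bad},\ |\cK(f_i)|\ge\ell_i\big]\le C\ee^{-\alpha\ell_i/2}.$$
Summing over $i$, and doing the same for $y$, gives the bound on the expectation.

Choose $k$ so that this expectation is at most $1/2$. Consider the event that no $e\in\Xi$ has $|\cK(e)|\ge k$, and the event that all edges within distance $3rk$ of $\{x,y\}$ are good. Both are decreasing in $B$, and their probabilities are at least $1/2$ and $c$ respectively. On their intersection, $\Xi\cap B=\varnothing$. We conclude by Harris' inequality.
\end{proof}

\subsection{Length of paths and choice of a geodesic}

The next lemma plays the role of Proposition 5.8 of \cite{Kesten}. It is the only place where the condition on small passage times is used.

\begin{lemma}\label{lem:length}
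There is a random variable $Z\ge0$ with $\EE Z\le C$ such that every path $\pi$ from $x$ to $y$ satisfies $|\pi|\le C(1+Z+T(\pi))$.
\end{lemma}

\begin{proof}
Call an edge light if $t(e)\le a$. The light edges are dominated by bond percolation of parameter $p$. Let $\Theta$ be the norm of $\tau_p$ on $\ell^2(V)$, and let $\mathsf A$ be the adjacency matrix of $\Gamma$, whose norm is at most $\Delta$. Let $N_j$ be the number of sequences of oriented edges $(u_1,v_1),\dots,(u_j,v_j)$ such that there exist edge-disjoint light paths, possibly empty, from $x$ to $u_1$, from $v_i$ to $u_{i+1}$ for $1\le i<j$, and from $v_j$ to $y$. By the BK inequality,
$$\EE N_j\le\big(\tau_p(\mathsf A\tau_p)^j\big)(x,y)\le\Theta(\Theta\Delta)^j .$$
Fix an integer $\kappa\ge1+2(\Theta\Delta)^2$. Let $\mathcal A_k$ be the event that some path from $x$ to $y$ has at least $\kappa k$ edges, of which at most $k$ are not light. On such a path, mark $k$ edges including all those which are not light, and then choose $k$ further edges arbitrarily. Different choices give different sequences counted by $N_{2k}$. So on $\mathcal A_k$ we have $N_{2k}\ge\binom{(\kappa-1)k}{k}\ge(\kappa-1)^k$, and Markov's inequality gives $\PP(\mathcal A_k)\le\Theta2^{-k}$.

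Let $Z$ be the largest $k$ for which $\mathcal A_k$ occurs, or $0$ if there is none. Then $\EE Z\le2\Theta$. Given $\pi$, set $k=\lfloor Z+T(\pi)/a\rfloor+1$. At most $k$ edges of $\pi$ are not light, and $\mathcal A_k$ does not occur. Hence $|\pi|<\kappa k$.
\end{proof}

Let $\Omega_0$ be the event that, for every $s$, only finitely many paths from $x$ to $y$ have passage time at most $s$. It has probability one by Lemma \ref{lem:length}, and it is unaffected by a change of finitely many passage times within $[0,K]$. We enumerate the paths from $x$ to $y$ once and for all. On $\Omega_0$, we denote by $\gamma$ the first path in this list for which $T(\gamma)=T$, and we call it \emph{the geodesic}.

\section{Bypasses and obstacles}\label{sec:bypass}

\subsection{Modification of a path}

The following lemma comes from the study of cutsets by Babson and Benjamini \cite{BB} and Tim\'ar \cite{Timar}. Its version for vertices appears in \cite{GP}. We recall the proof.

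\begin{lemma}\label{lem:bypass}
Let $S\subset E$ be such that $x$ and $y$ are connected in $\Gamma\setminus S$. For every path $\pi$ from $x$ to $y$, there is a path $\pi'$ from $x$ to $y$ with $\pi'\subset(\pi\setminus S)\cup\partial S$.
\end{lemma}

\begin{proof}
Let $\pi_1$ be a path from $x$ to $y$ avoiding $S$. Modulo $2$, the sum $\pi+\pi_1$ is a finite sum of cycles of $\cR$. Let $Z_1$ be the sum of those which meet $S$, and $Z_2$ the sum of the others. Set $Q=\pi+Z_1=\pi_1+Z_2$. The first expression shows that $Q\subset\pi\cup S\cup\partial S$, and the second shows that $Q\cap S=\varnothing$. The only vertices of odd degree in $Q$ are $x$ and $y$, so $Q$ contains a path between them.
\end{proof}

\begin{lemma}\label{lem:mean}
There is a path from $x$ to $y$ whose bad edges all belong to $\Xi$. Moreover, $\EE T\le Cn$ and $\EE|\gamma|\le Cn$.
\end{lemma}

\begin{proof}
Start from a deterministic path $\pi_0$ with $n$ edges from $x$ to $y$. For each bad edge $e\in\pi_0\setminus\Xi$ in turn, apply Lemma \ref{lem:bypass} to the current path with $S=\cK(e)$, as \eqref{eq:notXi} allows. This removes $e$ and adds at most $D|\cK(e)|$ edges, all of them good. The bad edges of the final path lie in $\Xi$, and therefore
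$$T\le Mn+MD\sum_{e\in\pi_0}|\cK(e)|+K|\Xi| .$$
By \eqref{eq:sharp} and Lemma \ref{lem:Xi}, we get $\EE T\le C(n+K)\le Cn$. The bound on $\EE|\gamma|$ follows from Lemma \ref{lem:length}.
\end{proof}

\subsection{A correlation inequality}

\begin{lemma}\label{lem:harris}
Let $A\subset E$ be finite, and let $\mathcal F$ be an increasing event depending only on $(t(e))_{e\in A}$. Then
$$\PP(\mathcal F,\ \gamma\cap A\neq\varnothing)\le\PP(\mathcal F)\,\PP(\gamma\cap A\ne\varnothing).$$
\end{lemma}

\begin{proof}
Let $t,t'\in\Omega_0$ be equal outside $A$, with $t'\le t$ on $A$. Denote by $\gamma,\gamma'$ their geodesics and by $T(\cdot),T'(\cdot)$ the corresponding times. If $\gamma'$ avoids $A$, then
$$T(\gamma')=T'(\gamma')\le T'(\gamma)\le T(\gamma)\le T(\gamma').$$
All these quantities are thus equal, and both paths are optimal for both configurations. Our rule for breaking ties forces $\gamma=\gamma'$, so $\gamma$ avoids $A$ too. Hence, once the passage times outside $A$ are fixed, the event $\{\gamma\cap A\ne\varnothing\}$ is decreasing. We apply Harris' inequality conditionally on these passage times, which are independent of $\mathcal F$, and we integrate.
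\end{proof}

\subsection{Probabilistic estimates}

We can now prove the central estimate.

\begin{prop}\label{prop:key}
For all $k\ge1$,
$$\EE\,\#\{e\in\gamma:\ |\cK(e)|\ge k\}\le C\ee^{-ck}\,\EE|\gamma|\le Cn\,\ee^{-ck}.$$
\end{prop}

In the proof we work in the graph $L$. To avoid confusion, we call its vertices \emph{sites} and its edges \emph{links}. Choose $\eta\in(0,1]$, and then an integer $R\ge1$, such that
\begin{equation}\label{eq:R}
(1+\eta)^D\le\ee^{\alpha/2}\qquad\text{and}\qquad 2\sum_{k\ge R}\ee^{-\alpha k/2}\le\eta .
\end{equation}

\begin{defi}
A \emph{skeleton} $\sigma$ of order $j(\sigma)=j\ge2$ consists of a set of $j-1$ links, whose endpoints are called \emph{ports}, and of a partition of the ports into $j$ \emph{blocks}. We require that the links form a tree when each block is contracted to a point. The \emph{support} $A(\sigma)$ is the set of sites within distance $2DR$ of a port, in $L$. The skeleton \emph{occurs} if its blocks are contained in $j$ disjoint connected sets of bad sites, one for each block, with sizes between $R$ and $2DR$.
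\end{defi}

The occurrence of $\sigma$ is an increasing event that depends only on $A(\sigma)$. For a finite nonempty set $W$ of sites, let $f(W)$ be the $\PP_q$-probability that $W$ is contained in a single bad cluster and that this cluster has size at least $R$. By the BK inequality,
\begin{equation}\label{eq:BK}
\PP(\sigma\text{ occurs})\le w(\sigma):=\prod_{W\text{ block of }\sigma}f(W).
\end{equation}

\begin{lemma}\label{lem:skel}
For every site $u$, we have $\sum_{\sigma}2^{j(\sigma)}w(\sigma)\le1$, where the sum is over the skeletons having $u$ as a port.
\end{lemma}

\begin{proof}
We define plants recursively. A \emph{plant at $u$} of height at most $h$ consists of a finite set $F$ of oriented links $(v,v')$ and, for each of them, of a plant at $v'$ of height at most $h-1$. When $h=0$, the set $F$ is empty. The weight of the plant is
$$2f\big(\{u\}\cup\{v:(v,v')\in F\}\big)$$
times the product of the weights of the plants attached to $F$.

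Consider a skeleton having $u$ as a port, and orient its links away from the block of $u$. This encodes it, injectively, as a plant at $u$ of weight $2^{j(\sigma)}w(\sigma)$. It is thus enough to bound the supremum $Y_h$, over $u$, of the total weight of the plants at $u$ of height at most $h$.

Set $Y_{-1}=0$ and suppose that $Y_{h-1}\le\eta$. At most $D|\cK(u)|$ oriented links start in $\cK(u)$. Summing over $F$ inside the expectation, we get
$$Y_h\le\sup_u\ 2\,\EE_q\Big[(1+\eta)^{D|\cK(u)|}\,;\ u\text{ is bad},\ |\cK(u)|\ge R\Big]\le2\sum_{k\ge R}\ee^{-\alpha k/2}\le\eta,$$
by \eqref{eq:sharp} and \eqref{eq:R}. By induction, $Y_h\le\eta\le1$ for all $h$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
We first attach a skeleton to each bad cluster $\cK$ with more than $2DR$ sites. Take a rooted spanning tree of $\cK$. As long as at least $R$ sites remain, select a deepest site having at least $R$ remaining descendants, itself included, and remove these descendants. Each piece so removed is a subtree with between $R$ and $1+D(R-1)$ sites. Fewer than $R$ sites are left at the end, and we add them to the last piece.

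We have split the spanning tree into $j\ge2$ subtrees with sizes between $R$ and $2DR$. The $j-1$ links of the tree that join different subtrees define a skeleton $\sigma$, whose blocks are the sets of ports of the subtrees. This skeleton occurs, and
$$\cK\cup\partial\cK\subset A(\sigma),\qquad |\cK|\le2DR\,j(\sigma).$$
Different clusters give different skeletons.

For bounded $k$ there is nothing to prove, so we assume that $(k-1)/D>2DR$. If $|\cK(e)|\ge k$, then $e\in\cK\cup\partial\cK$ for some bad cluster $\cK$ of size at least $(k-1)/D$. A given cluster accounts in this way for at most $(D+1)|\cK|$ edges $e$. Hence, with $j_0=(k-1)/(2D^2R)$,
$$\#\{e\in\gamma:\ |\cK(e)|\ge k\}\le C\sum_{\sigma:\ j(\sigma)\ge j_0}j(\sigma)\,\ind\{\sigma\text{ occurs},\ \gamma\cap A(\sigma)\ne\varnothing\}.$$
Let $h(u)$ be the probability that $\gamma$ meets the ball of radius $2DR$ around $u$ in $L$. These balls have bounded size, so $\sum_uh(u)\le C\,\EE|\gamma|$. By Lemma \ref{lem:harris} and \eqref{eq:BK},
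$$\PP(\sigma\text{ occurs},\ \gamma\cap A(\sigma)\ne\varnothing)\le w(\sigma)\sum_{u\text{ port of }\sigma}h(u).$$
We exchange the sums over $\sigma$ and $u$ and use Lemma \ref{lem:skel}. This gives
$$\EE\,\#\{e\in\gamma:\ |\cK(e)|\ge k\}\le C\sum_uh(u)\,\sup_{j\ge j_0}j2^{-j}\le C\ee^{-ck}\,\EE|\gamma| .$$
The second inequality of the proposition follows from Lemma \ref{lem:mean}.
\end{proof}

\section{Truncated passage times, proof of Theorem \ref{thm:unif} (i) and (ii)}\label{sec:trunc}

\subsection{Influence of an edge}

Let $T^{e,s}$ be the value of $T$ when $t(e)$ is replaced by $s\in[0,+\infty]$, and set $J(e)=T^{e,+\infty}-T^{e,0}$. This variable does not depend on $t(e)$. Optimizing separately over the paths that use $e$ and over those that avoid it, we see that
\begin{equation}\label{eq:J}
T^{e,s}=T^{e,0}+\min(s,J(e)),\qquad\text{and}\qquad t(e)<J(e)\ \Longrightarrow\ e\in\gamma .
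\end{equation}

\begin{lemma}\label{lem:infl}
For all $s\ge M$, we have $\sum_{e}\PP(J(e)>s)\le C(n\ee^{-cs}+1)$.
\end{lemma}

\begin{proof}
If $e\notin\Xi$, Lemma \ref{lem:bypass} with $S=\cK(e)$ shows that $J(e)\le MD|\cK(e)|$. Hence
$$\PP(J(e)>s)\le\PP(e\in\Xi)+\PP\big(J(e)>s,\ |\cK(e)|>s/(MD)\big).$$
The last event is independent of $t(e)$. If it occurs and $t(e)\le M$, then $e\in\gamma$ by \eqref{eq:J}. Its probability is therefore at most
$$(1-q)^{-1}\,\PP\big(e\in\gamma,\ |\cK(e)|>s/(MD)\big).$$
We sum over $e$, using Lemma \ref{lem:Xi} and Proposition \ref{prop:key}.
\end{proof}

As in Kesten's work \cite{Kesten93}, a bound on influences gives a bound on the variance.

\begin{lemma}\label{lem:var}
We have $\Var T\le C(n+K^2)$.
\end{lemma}

\begin{proof}
Let $t'$ be an independent copy of $t$. The Efron--Stein inequality and \eqref{eq:J} give
$$\Var T\le\sum_e\EE\big[(T^{e,t'(e)}-T)_+^2\big]\le\sum_e\EE\big[\min(K,J(e))^2\,;\ e\in\gamma\big].$$
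The right side is at most $M^2\,\EE|\gamma|+\int_M^K2s\sum_e\PP(J(e)>s)\,ds$. We conclude with Lemmas \ref{lem:mean} and \ref{lem:infl}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:unif} (i)}

Let $G\in\cM_0$, $K=\sqrt n$ and $t(e)=\min(t_G(e),K)$. Assumption (H) holds, and the bad edges are those with $t_G(e)>M$. If $\Xi\cap B=\varnothing$, Lemma \ref{lem:mean} provides a path of good edges from $x$ to $y$. So $\PP(T_G(x,y)<+\infty)\ge c$ by Lemma \ref{lem:Xi}. Also, $\EE T=m_G(x,y)$, and $\Var T\le Cn$ by Lemma \ref{lem:var}. In view of Chebyshev's inequality, it remains to show that
\begin{equation}\label{eq:same}
\PP\big(T<T_G(x,y)<+\infty\big)\longrightarrow0\qquad\text{as }d(x,y)\to\infty .
\end{equation}
Fix $\eps>0$. Using Lemma \ref{lem:Xi}, we choose first $k$ and then $\Lambda<+\infty$, independently of $x$ and $y$, such that the following two properties hold with probability at least $1-\eps$.
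\begin{itemize}
\item[(a)] Every $e\in\Xi$ satisfies $|\cK(e)|\le k$.
\item[(b)] Every edge $f$ within distance $3rk$ of $\{x,y\}$ satisfies $t_G(f)\le\Lambda$ or $t_G(f)=+\infty$.
\end{itemize}
By Proposition \ref{prop:key}, the next property holds with probability at least $1-Cn\ee^{-c\sqrt n}$.
\begin{itemize}
\item[(c)] Every $e\in\gamma$ satisfies $MD|\cK(e)|<K$.
\end{itemize}
Take $n$ so large that $K>\Lambda Dk$. Assume that (a), (b) and (c) hold and that $T_G(x,y)<+\infty$. We claim that $t_G(e)\le K$ for all $e\in\gamma$. This implies $T_G(x,y)=T$, and thus \eqref{eq:same}.

Suppose that $e\in\gamma$ and $t_G(e)>K$, so that $t(e)=K$. If $e\notin\Xi$, we apply Lemma \ref{lem:bypass} to $\gamma$ with $S=\cK(e)$. We obtain a path whose truncated time is at most $T-K+MD|\cK(e)|$. By (c) this is less than $T$, which is impossible.

If $e\in\Xi$, let $S=\{f\in\cK(e):t_G(f)=+\infty\}$. By (a) and Lemma \ref{lem:Xi}, property (b) applies to all the edges of $\cK(e)\cup\partial\cK(e)$. Hence $e\in S$. The edges of $\partial S$ lie in $\cK(e)\setminus S$ or in $\partial\cK(e)$, so their passage times are finite, and thus at most $\Lambda$. Since $T_G(x,y)<+\infty$, the vertices $x$ and $y$ are connected in $\Gamma\setminus S$. Lemma \ref{lem:bypass} then gives a path whose truncated time is at most $T-K+\Lambda Dk<T$. This is again impossible, and the claim is proved. \qed

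\subsection{Proof of Theorem \ref{thm:unif} (ii)}

We use a Russo-type formula, as is done on $\ZZ^d$ in \cite{CD,CNN}. Let $K=\sqrt n$ and let $F$ be a finite set of edges. For $\lambda\in[0,1]$, let $\PP_{F,\lambda}$ be the product measure under which $t(e)$ has law $(1-\lambda)G^K+\lambda H^K$ for $e\in F$, and law $G^K$ for $e\notin F$. All these measures satisfy (H).

The expectation $\EE_{F,\lambda}T$ is a polynomial in $\lambda$. By \eqref{eq:J}, and since $\overline G=\overline H$ on $[0,M)$,
$$\frac{d}{d\lambda}\EE_{F,\lambda}T=\sum_{e\in F}\int_M^K\PP_{F,\lambda}(J(e)>s)\,\big(\overline H(s)-\overline G(s)\big)\,ds .$$
We integrate over $\lambda$ and apply Lemma \ref{lem:infl}. We get
\begin{equation}\label{eq:russo}
\big|\EE_{F,1}T-m_G(x,y)\big|\le Cn\int_M^\infty\ee^{-cs}|\overline G(s)-\overline H(s)|\,ds+CK .
\end{equation}
Now let $F$ be the set of edges of the ball of radius $\ell$ around $x$. Couple a configuration of law $\PP_{F,1}$ with an i.i.d. configuration of law $H^K$, so that they agree on $F$. If both geodesics have at most $\ell$ edges, then both lie in $F$, and the two passage times are equal. By Lemma \ref{lem:mean}, this fails with probability at most $Cn/\ell$. Both times are bounded by $Kn$, so $\EE_{F,1}T\to m_H(x,y)$ as $\ell\to\infty$. Together with \eqref{eq:russo}, this proves (ii). \qed

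\section{Continuity of the time constant, proof of Theorem \ref{thm:main}}\label{sec:cont}

\subsection{Proof of Theorem \ref{thm:unif} (iii)}

We may assume that $\rho=\rho(G,H)>0$. The law with tail $\max(\overline G,\overline H)$ belongs to $\cM_0$, dominates both $G$ and $H$, and is within distance $\rho$ of each of them. It is therefore enough to treat the case $\overline H\le\overline G$. We couple the passage times by their quantiles, independently for each edge, so that $t_H(e)\le t_G(e)$. Let $I$ be the law of
$$t_I(e)=\max\big(t_H(e),\min(t_G(e),M)\big).$$
Then $\overline I=\overline G$ on $[0,M)$ and $\overline I=\overline H$ on $[M,+\infty)$. In particular, $I\in\cM_0$.

\emph{Step 1: comparison of $G$ and $I$.} Splitting the integral at $s=\frac12\log(1/\rho)$, we have
$$\int_0^\infty\ee^{-cs}|\overline G(s)-\overline H(s)|\,ds\le\rho^{1/2}+c^{-1}\rho^{c/2}\le\frac C{\log(2/\rho)} .$$
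By part (ii), $|m_G(x,y)-m_I(x,y)|\le Cn/\log(2/\rho)+C\sqrt n$.

\emph{Step 2: comparison of $I$ and $H$.} Let $K=\sqrt n>M$. The variables
$$X(e)=\min(t_I(e),K)-\min(t_H(e),K)=\min(t_G(e),M)-\min(t_H(e),M)$$
are i.i.d. with values in $[0,M]$, and $\EE X(e)=\int_0^M(\overline G-\overline H)\le\ee^M\rho$. Let $\theta=M^{-1}\log(2/\rho)$. By convexity of the exponential,
$$\EE\,\ee^{\theta X(e)}\le1+\frac{\ee^{\theta M}}{M}\,\EE X(e)\le b:=1+\frac{2\ee^M}M .$$
Set $\beta=\theta^{-1}\log(2b\Delta)$. Let $U$ be the supremum of $\sum_{e\in\pi}X(e)-\beta|\pi|$ over the paths $\pi$ starting at $x$, including the empty path. There are at most $\Delta^\ell$ such paths of length $\ell$, so
$$\EE\,\ee^{\theta U}\le\sum_{\ell\ge0}\big(\Delta b\,\ee^{-\theta\beta}\big)^\ell=2 .$$
Jensen's inequality gives $\EE U\le\theta^{-1}\log2$. Let $\gamma$ be the geodesic for the passage times $\min(t_H(e),K)$. Using $\gamma$ as a test path and applying Lemma \ref{lem:mean}, we obtain
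$$0\le m_I(x,y)-m_H(x,y)\le\EE\sum_{e\in\gamma}X(e)\le\beta\,\EE|\gamma|+\EE U\le\frac{Cn}{\log(2/\rho)} .$$
The two steps together prove (iii). \qed

\subsection{Proof of Theorem \ref{thm:main}}

If the orbit $\{g^ko:k\ge0\}$ is finite, then $\|g\|=0$ and all the statements hold with $\mu_G(g)=0$. Otherwise, $n_k=d(o,g^ko)$ tends to infinity, and $n_k/k\to\|g\|$.

Let $G\in\cM_0$ and $K\ge M$. The sequence $\EE\,T_{G^K}(o,g^ko)$ is finite and subadditive, so after division by $k$ it converges to a limit $\nu_K$. This limit is nondecreasing in $K$. For large $k$, we have $\EE\,T_{G^K}(o,g^ko)=m_{G^K}(o,g^ko)$. Theorem \ref{thm:unif} (ii), applied with $H=G^K$, gives
$$\limsup_{k\to\infty}\left|\frac{m_G(o,g^ko)}k-\nu_K\right|\le C\|g\|\,\ee^{-cK}.$$
Since $K$ is arbitrary, $m_G(o,g^ko)/k$ converges to a finite limit $\mu_G(g)$, which equals $\lim_K\nu_K$. We have $\mu_{G^K}(g)=\nu_K$, and the bound on the effect of the truncation follows.

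As $\sqrt{n_k}/k\to0$, part (i) of Theorem \ref{thm:unif} yields the convergence in conditional probability, and part (iii) yields the modulus of continuity on $\cM_0$. Every law in $\cM$ has a neighbourhood contained in a uniform class, so $G\mapsto\mu_G(g)$ is continuous on $\cM$. \qed

\begin{rem}
Since $|\gamma|\ge n$, Lemmas \ref{lem:length} and \ref{lem:mean} also show that $c\|g\|\le\mu_G(g)\le C\|g\|$ for all $G\in\cM_0$.
\end{rem}

\subsection{Proof of Corollary \ref{cor:chem}}

Fix $p_0\in(1-q_c,1)$. The laws $G_p$ with $p\ge p_0$ belong to a single uniform class, with $a=1/2$, $M=1$ and $q=1-p_0$. The tails of $G_p$ and $G_{p'}$ agree on $[0,1)$ and differ by $|p-p'|$ on $[1,+\infty)$. Theorem \ref{thm:unif} (ii) then gives
$$|\mu_{G_p}(g)-\mu_{G_{p'}}(g)|\le C\|g\|\,|p-p'|\qquad\text{for }p,p'\in[p_0,1].$$
For a regular tiling with $\cR$ the family of faces, $L$ is the line graph of the dual tiling $\Gamma^*$. Hence $q_c$ is the critical parameter $p_c(\Gamma^*)$ for bond percolation. Benjamini and Schramm \cite{BS} proved that $p_c(\Gamma^*)+p_u(\Gamma)=1$ for bond percolation on every planar, transitive, nonamenable graph with one end. \qed

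\section{Groups with several ends, proof of Theorem \ref{thm:ends}}\label{sec:ends}

Let $\Sigma$ be the symmetric generating set that defines $\Gamma$, and take $o$ to be the identity. By Stallings' theorem \cite{Stallings}, the group splits nontrivially over a finite subgroup. It thus acts on a tree without inversion, with one orbit of edges and finite edge stabilizers, and some element $g$ acts as a translation along an axis \cite{Serre}. Fix a vertex $v$ of this axis. Let $b$ be the maximal length of the segments $[v,sv]$ for $s\in\Sigma$.

For an edge $\xi$ of the tree, let $\Pi_\xi$ be the set of edges $\{h,hs\}$ of $\Gamma$ such that $\xi$ belongs to the segment $[hv,hsv]$. This condition means that $h^{-1}\xi$ belongs to $[v,sv]$. As the edge stabilizers are finite and conjugate, the sets $\Pi_\xi$ have size at most some constant $\ell$. Each edge of $\Gamma$ belongs to at most $b$ of them.

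The segment $[v,g^kv]$ has at least $k$ edges, and every path of $\Gamma$ from $o$ to $g^k$ meets $\Pi_\xi$ for each of these edges $\xi$. Therefore, for any law $H$,
$$T_H(o,g^k)\ge\frac1b\sum_{\xi\in[v,g^kv]}\ \min_{e\in\Pi_\xi}t_H(e).$$
Let $G_j=(1-\frac1j)G+\frac1j\delta_{j^{\ell+1}}$. These laws have bounded supports, satisfy $G_j(\{0\})\le G(\{0\})$, and converge weakly to $G$. Under $G_j$, all the edges of $\Pi_\xi$ have passage time $j^{\ell+1}$ with probability at least $j^{-\ell}$. So each minimum has expectation at least $j$, and $\mu_{G_j}(g)\ge j/b$, which tends to infinity. \qed

\end{document}
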